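# On the scaling of a strange non-chaotic attractor at its birth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pinched skew product $(\theta,x)\mapsto(\theta+\alpha,\,e^{\varepsilon}|2\sin\pi\theta|f(\theta,x))$ as $\varepsilon$ decreases to $0$, where its strange non-chaotic attractor is born. The family includes the model of Grebogi, Ott, Pelikan and Yorke. In 1995 Kuznetsov, Pikovsky and Feudel predicted from numerical renormalisation that, at the golden rotation number, the attractor obeys a universal scaling law. We prove such a law for every quadratic irrational $\alpha$ and identify the critical exponents. For a cubic nonlinearity the main exponent is given by the growth rate of the Kashaev invariant of the figure-eight knot. We also show that for almost every $\alpha$ the size of the attractor at a typical phase has no finite critical exponent, and we find the law which replaces it.

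*MSC 2020:* 37C70, 37C55, 37E20, 37G35, 11K50

## 1. Introduction

Let $\alpha$ be irrational and $\mathbb T=\mathbb R/\mathbb Z$. Our subject is the following family of maps of $\mathbb T\times[0,\infty)$:

$$T_\varepsilon(\theta,x)=\bigl(\theta+\alpha,\;e^{\varepsilon}g(\theta)f(\theta,x)\bigr),\qquad g(\theta)=|2\sin\pi\theta|.\tag{1.1}$$

We call $f$ *admissible of order* $s>0$ if it is continuous and bounded, $0<f(\theta,x)<x$ for $x>0$, and

$$f(\theta,x)=x-s^{-1}\kappa(\theta)x^{1+s}+o(x^{1+s})\qquad(x\to0)$$

uniformly in $\theta$, with $\kappa$ continuous and positive. For example, $\tanh x$ and $x/\sqrt{1+x^2}$ are admissible of order $2$. Neither monotonicity nor concavity is required.

The points which have an infinite backward orbit form the compact global attractor $\mathcal A_\varepsilon$. Its upper boundary is

$$\varphi_\varepsilon(\theta)=\max\{x:(\theta,x)\in\mathcal A_\varepsilon\}.$$

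Since $\int\log g=0$, the circle $x=0$ loses stability at $\varepsilon=0$. For $\varepsilon>0$ the function $\varphi_\varepsilon$ is positive almost everywhere, yet it vanishes at the dense set of points $\alpha,2\alpha,3\alpha,\dots$. For $f=\tanh x$ this is the standard example of a strange non-chaotic attractor (SNA).

The transition is known in dynamics as a non-smooth pitchfork bifurcation, and in physics as the blowout route to an SNA [22]. Without forcing, the new attractor would be a fixed point of size comparable to $\varepsilon^{1/s}$. We ask what its size and shape are when the forcing is present.

## 2. A short survey of earlier results

The question links the literature on SNAs with that on products of sines, and we recall what is relevant from each.

### 2.1. The attractor at fixed $\varepsilon$

Grebogi, Ott, Pelikan and Yorke [10] introduced the map

$$(\vartheta,x)\mapsto(\vartheta+\omega,\;2\sigma\cos(2\pi\vartheta)\tanh x),\qquad\omega=(\sqrt5-1)/2.\tag{2.1}$$

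Passing to $|x|$ and $\theta=2\vartheta+\frac12$ gives (1.1) with $\varepsilon=\log\sigma$, $s=2$ and $\alpha=\sqrt5-2=\omega^3=[0;4,4,\dots]$.

Bezhaeva and Oseledets [5] gave a rigorous example of this type. Keller [15] treated increasing strictly concave $f$, and showed that the graph of $\varphi_\varepsilon$ attracts almost every orbit. Its topology was studied by Glendinning [9] and Jäger [14], and its dimensions, far from the bifurcation, by Gröger and Jäger [12].

### 2.2. Growth of the sine product

Linearising (1.1) at $x=0$ leads to the products

$$\Pi_m(x)=\prod_{r=1}^m g(x+r\alpha),\qquad \Pi_m=\Pi_m(0).$$

Verschueren and Mestel [21] proved that at the golden mean $\Pi_m$ converges along the Fibonacci numbers. This was extended to quadratic irrationals in [11], and to shifted products in [3, 1]. Related renormalisation limits appear in [19, 16].

For quadratic $\alpha$, Aistleitner and Borda [1, Theorem 1 and Proposition 3] proved that there are constants $\Lambda(\beta)$ with

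$$\Bigl(\sum_{m<N}\Pi_m^\beta\Bigr)^{1/\beta}\asymp N^{\Lambda(\beta)}\quad(0<\beta<\infty),\qquad\max_{m<N}\Pi_m\asymp N^{\Lambda(\infty)}.\tag{2.2}$$

For a reduced fraction $p/q$ put

$$\widetilde\Pi_m=\prod_{r=1}^m g(rp/q),\qquad J(p/q)=\sum_{m=0}^{q-1}\widetilde\Pi_m^2.$$

This sum is the Kashaev invariant of the figure-eight knot $4_1$ (see [23, 4, 2]). Along the convergents of a quadratic $\alpha$ we have $J(p/q)\asymp q^{2\Lambda(2)}$, again by [1].

### 2.3. The attractor as $\varepsilon\to0$

Kuznetsov, Pikovsky and Feudel [18] considered the golden mean with $f=x/\sqrt{1+x^2}$, whose iterates have a closed form. They derived functional equations for the Fibonacci iterates and solved them numerically (see also the book [8]). In our notation their prediction may be put as follows.

**Scaling hypothesis.** *Near a suitable phase $\theta_0$ there are universal constants $\lambda<1<a$ with the following property. Multiplying both $\varepsilon$ and $\theta-\theta_0$ by $\lambda$ reproduces the attractor, asymptotically, with its height divided by $a$.*

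As far as we know this has remained unproved, as has the existence of a critical exponent. The results of section 2.2 concern orbit segments starting near the zero of $g$, whereas $\varphi_\varepsilon(\theta)$ depends on the whole past of $\theta$ and on the nonlinearity.

## 3. Statement of main results & outline of proof

Our first result establishes the hypothesis for all quadratic irrationals and all admissible nonlinearities.

**Theorem 3.1.** *Let $\alpha$ be a quadratic irrational, $\theta_0\in\mathbb Q(\alpha)$ and $s>0$. There are constants $0<\lambda<1<a$, a set $\Omega=\lambda\Omega\subset\mathbb R$ of full measure, and a function $\Phi:(0,\infty)\times\Omega\to(0,\infty)$, all depending only on $\alpha,\theta_0,s$, with the following property. For each admissible $f$ of order $s$ there is $c>0$ such that*

$$\lim_{n\to\infty}a^n\varphi_{\lambda^nu}(\theta_0+\lambda^nv)=c\,\Phi(u,v)\qquad(u>0,\ v\in\Omega).$$

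*Moreover $\Phi(\lambda u,\lambda v)=\Phi(u,v)/a$, and $\Phi(u,\cdot)$ has essential infimum $0$ on every interval.*

So the limit is itself pinched, and it retains nothing of $f$ except the order $s$ and one amplitude. The next result gives the exponents.

**Theorem 3.2.** *Let $\alpha$ be a quadratic irrational and let $f$ be admissible of order $s$. Put $\gamma=\Lambda(s)-\frac12$. Then the following hold as $\varepsilon\to0$.*

1. *For $0<\beta\le\infty$ we have $\|\varphi_\varepsilon\|_{L^\beta}\asymp\varepsilon^{\Lambda(s)-\Lambda(\beta)+1/\beta}$. Also $\max\varphi_\varepsilon\asymp\varepsilon^{\Lambda(s)-\Lambda(\infty)}$, and this exponent is positive.*
2. *For almost every $\theta$ we have $\log\varphi_\varepsilon(\theta)/\log\varepsilon\to\gamma$.*
3. *The exponent $\gamma$ is strictly greater than the unforced value $1/s$.*
4. *At $\theta_0=\frac12$ the constants of Theorem 3.1 satisfy $a=\lambda^{-\gamma}$.*

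**Corollary 3.3.** *For the map (2.1), the scaling law holds at $\vartheta=0$ with*

$$\lambda=\omega^6,\qquad a=\omega^{-6\gamma}=\omega^3\lim_{k\to\infty}J(p_k/q_k)^{1/k},$$

*where $p_k/q_k=\frac14,\frac4{17},\frac{17}{72},\dots$ are the convergents of $\sqrt5-2$. The height of the attractor is $(\sigma-1)^{\gamma+o(1)}$ at almost every phase, and its maximal height is comparable to $(\sigma-1)^{\gamma-1/2}$.*

As an illustration only, $J(1/4)=27$ and $J(4/17)\approx857$, and $\omega^3$ times their ratio is about $7.49$. This may be compared with the multiplier $7.4246$ found numerically (see [18, 8]), which would correspond to $\gamma\approx0.694$.

Our last result shows that such power laws are exceptional. Here $\mathrm{Vol}(4_1)=2.0298\ldots$ is the hyperbolic volume of the figure-eight knot complement.

**Theorem 3.4.** *Let $f$ be admissible, and let $(\alpha,\theta)$ be uniformly distributed on $[0,1]^2$. Then, in probability as $\varepsilon\to0$,*

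$$\frac{-\log\varphi_\varepsilon(\theta)}{\log\frac1\varepsilon\,\log\log\frac1\varepsilon}\longrightarrow\frac{3\,\mathrm{Vol}(4_1)}{\pi^3}.$$

*In particular $\limsup_{\varepsilon\to0}\log\varphi_\varepsilon(\theta)/\log\varepsilon=\infty$ for almost every $(\alpha,\theta)$.*

### 3.1. Outline of the proofs (sections 4–9)

Section 4 collects standard facts, and cuts the orbits of the rotation into blocks running between successive close approaches to the zero of $g$. In section 5 we remove the nonlinearity by showing that $\varphi_\varepsilon^{-s}$ is asymptotic to a series $Z_\varepsilon$ along the backward orbit.

A block enters this series through the product $M_n$ of its factors $g$, and through a sum $H_n$ of its partial products. In section 6 we compare $M_n$ with a rational sine product and show that it converges geometrically fast. The sums $H_n$ therefore obey a recursion which is a summable perturbation of one transfer operator. Section 7 uses this to obtain their convergence, and this is the source of universality.

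In section 8 we reassemble the blocks to prove Theorems 3.1 and 3.2 and Corollary 3.3. Theorem 3.4 is proved in section 9, independently of sections 6–8.

## 4. Preliminaries

### 4.1. Notation

We take $\alpha=[0;a_1,a_2,\dots]$ with convergents $p_k/q_k$, and put $\delta_k=q_k\alpha-p_k$. We write $\{x\}$ for the fractional part and $\|x\|$ for the distance to $\mathbb Z$. The notation $A\ll B$ means $A=O(B)$, and $A\asymp B$ means $A\ll B\ll A$. In sections 6–8 implied constants may depend on $\alpha,f,\beta,\theta_0$, but not on $n,\varepsilon,\theta$ or $y$.

### 4.2. Results on sums and products along a rotation

Let $b$ be a real number with partial quotients at most $A$, and let $F$ have bounded variation on $\mathbb T$. The Denjoy–Koksma inequality, applied to each term of the Ostrowski expansion of $N$, gives

$$\Bigl|\sum_{j=1}^N F(y\pm jb)-N\int F\Bigr|\le C_A\operatorname{Var}(F)\log(N+1).\tag{4.1}$$

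If $b$ is rational, $N$ must not exceed its denominator.

The identity $\prod_{t=1}^{q-1}g(t/q)=q$ gives the reflection principle of [3, 1]:

$$\widetilde\Pi_m\widetilde\Pi_{q-1-m}=q\qquad(0\le m<q).\tag{4.2}$$

In particular $\log\widetilde\Pi_m$ has mean $\frac12\log q$. For the convergents of a quadratic $\alpha$, [1, Proposition 3] gives

$$\Pi_m\asymp\widetilde\Pi_m\qquad(0\le m<q).\tag{4.3}$$

We also need a variance bound of the kind studied by Borda [6]. It is proved in the Appendix.

**Lemma 4.1.** *If $p/q$ is a convergent of any irrational $\alpha$, then with an absolute implied constant*

$$\frac1q\sum_{m<q}\Bigl(\log\widetilde\Pi_m-\tfrac12\log q\Bigr)^2\ll\sum_{1\le h\le q/2}\frac1{h^2\|h\alpha\|^2}.$$

For quadratic $\alpha$ the right side is $O(\log q)$. Indeed the points $h\alpha$ with $0\le h\le 2N$ are $\gg1/N$ apart, so the range $N\le h<2N$ contributes $O(1)$.

### 4.3. Blocks

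Here and in sections 6–8, $\alpha$ is quadratic and a prime denotes Galois conjugation. Fix an even $k_0\ge2$ beyond the pre-period of $\alpha$, and an even multiple $\ell$ of its period. Then for some $\lambda\in(0,1)$,

$$\delta_{k+\ell}=\lambda\delta_k\qquad(k\ge k_0-1).$$

Two consecutive $\delta_k$ form a basis of $\Gamma=\mathbb Z+\mathbb Z\alpha$. Hence $\lambda\Gamma=\Gamma$, and $\lambda'=1/\lambda$ because $\ell$ is even. From $\delta_k-\delta_k'=q_k(\alpha-\alpha')$ we see that $\lambda^nq_{k+n\ell}$ tends to a positive limit, with error $O(\lambda^{2n})$.

Put $I_-=[\delta_{k_0-1},0)$, $I_+=[0,\delta_{k_0})$ and $I=I_-\cup I_+$. Define

$$\begin{aligned}Ry&=y+\delta_{k_0},&\tau_n(y)&=q_{k_0+n\ell}&&(y\in I_-),\\ Ry&=y+\delta_{k_0-1},&\tau_n(y)&=q_{k_0+n\ell-1}&&(y\in I_+),\end{aligned}$$

and let $\tau=\lim\lambda^n\tau_n$. If the ends of $I$ are identified, $R$ is a rotation with quadratic irrational rotation number. Under rotation by $\alpha$, the point $\lambda^ny$ first returns to $\lambda^nI$ after $\tau_n(y)$ steps, at $\lambda^nRy$.

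The *level $n$ block* of $y\in I$ is the list of points

$$\theta=\lambda^ny+(m+1)\alpha,\qquad0\le m<\tau_n(y).$$

Its last point is $\lambda^nRy$, and its other points lie outside $\lambda^nI$. Each $\theta\in\mathbb T$ has exactly one such representation, and we call $(y,m)$ its level $n$ *address*.

Let $\nu(y)$ be the first return time of $\lambda y$ to $\lambda I$ under $R$, and put $y_j=R^j(\lambda y)$ for $0\le j<\nu(y)$. The standard nesting of the partitions of a rotation gives the following.

- The level $n+1$ block of $y$ is the concatenation of the level $n$ blocks of $y_0,\dots,y_{\nu-1}$.
- On each of $I_\pm$ the number $\nu$ is constant. Each *branch* $y\mapsto y_j$ has the form $\lambda y+c$ with $c\in\Gamma$, and takes all its values in one of $I_\pm$. The images of the branches partition $I$.
- Since $\ell\ge2$, each of $I_\pm$ has a branch into each of $I_\pm$.

We write $X$ for the disjoint union of the closures of $I_-$ and $I_+$.

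## 5. The reduction $\varphi_\varepsilon^{-s}\sim Z_\varepsilon$

In this step $\alpha$ is any irrational and $0<\varepsilon\le1$. Put

$$P_n(\theta)=\prod_{r=1}^n g(\theta-r\alpha),\qquad Z_\varepsilon(\theta)=\sum_{n\ge1}e^{-s\varepsilon n}P_n(\theta)^{-s}\kappa(\theta-n\alpha)\in(0,\infty].$$

For the map used in [18], the variable $x^{-2}$ evolves by an affine rule. For general $f$ the same is approximately true of $x^{-s}$.

**Lemma 5.1.** *We have $\varphi_\varepsilon^{-s}\asymp Z_\varepsilon$, with constants depending only on $f$. If $\max\varphi_\varepsilon\to0$ as $\varepsilon\to0$, then $\varphi_\varepsilon^{-s}=(1+o(1))Z_\varepsilon$ uniformly in $\theta$.*

*Proof.* The image of $T_\varepsilon$ lies in $\mathbb T\times[0,\bar x]$, where $\bar x=2e\sup f$. On this set the function $\hat\kappa(\theta,x)=f(\theta,x)^{-s}-x^{-s}$, with $\hat\kappa(\theta,0)=\kappa(\theta)$, is continuous and positive. Let $c_-$ and $c_+$ be the minimum and maximum of $\hat\kappa/\kappa$ on $\mathcal A_\varepsilon$. Both claims follow once we show that

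$$c_-Z_\varepsilon\le\varphi_\varepsilon^{-s}\le c_+Z_\varepsilon.$$

Write $w_n=e^{-s\varepsilon n}P_n(\theta)^{-s}$. If $(\theta-n\alpha,x_n)$, $0\le n\le N$, is an orbit segment with $x_0>0$, then by induction

$$x_0^{-s}=\sum_{n=1}^Nw_n\hat\kappa(\theta-n\alpha,x_n)+w_Nx_N^{-s}.\tag{5.1}$$

If $\varphi_\varepsilon(\theta)>0$, we apply this to a backward orbit of $(\theta,\varphi_\varepsilon(\theta))$ and obtain the lower bound. If $\varphi_\varepsilon(\theta)=0$, the lower bound is trivial.

For the upper bound we may assume $Z_\varepsilon(\theta)<\infty$, so that $\sum w_n<\infty$. For each $N$ take the segment starting at $x_N=\bar x$. A diagonal subsequence of these segments converges to an infinite backward orbit, which lies in $\mathcal A_\varepsilon$. By dominated convergence in (5.1), this orbit has $x_0^{-s}\le c_+Z_\varepsilon(\theta)$. Since $x_0\le\varphi_\varepsilon(\theta)$, the proof is complete. ∎

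## 6. The convergence of $M_n(y)=\Pi_{\tau_n(y)}(\lambda^ny)$

Limits of this kind are known [21, 11, 3, 1]. We need a rate and a Lipschitz bound, both uniform on $I$, and so we include a proof. The method is that of Verschueren and Mestel [21]: compare with the rational product, then sum by parts.

We separate the last factor, which may vanish, by writing

$$U_n(y)=\lambda^n\Pi_{\tau_n(y)-1}(\lambda^ny),\qquad M_n(y)=U_n(y)\,\lambda^{-n}g(\lambda^nRy).$$

**Theorem 6.1.** *The functions $\log U_n$ are uniformly Lipschitz on each of $I_\pm$, and converge uniformly to a function $\log U$. With $M(y)=2\pi U(y)|Ry|$ we have*

$$M_n=M\,e^{O(\lambda^{n/3})},\qquad\int_I\log M=0.$$

*Proof.* Fix one of $I_\pm$, and let $q=q_k$ be the value of $\tau_n$ on it. We may assume that $n$ is large. For $0<r<q$ choose $t\equiv rp_k\pmod q$ with $-q/2<t\le q/2$. Since $p_kq_{k-1}\equiv(-1)^{k-1}\pmod q$, we have $r/q=\{tb_n\}$, where $b_n=(-1)^{k-1}q_{k-1}/q_k$. Therefore

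$$\lambda^ny+r\alpha\equiv\frac{t+\xi_t}{q}\pmod1,\qquad\xi_t=q\lambda^ny+q\delta_k\{tb_n\}.$$

The numbers $q\lambda^n$, $q\delta_k$ and $b_n$ converge with error $O(q^{-2})$, and $b=\lim b_n$ is a quadratic irrational. In particular the $\xi_t$ are bounded. The points above avoid $\lambda^nI$, so that $|t+\xi_t|\gg1$. Dividing by $\prod_t g(t/q)=q$, we obtain

$$\log U_n(y)=\log(q\lambda^n)+\sum_{t\ne0}\log\frac{g((t+\xi_t)/q)}{g(t/q)}.\tag{6.1}$$

We split the sum at a large number $K\le\lambda^{-n/2}$.

For $|t|>K$, Taylor's formula shows that the term in (6.1) is $\frac\pi q\xi_t\cot\frac{\pi t}q+O(t^{-2})$. We pair $t$ with $-t$, noting that the cotangent vanishes if $t=q/2$. We have

$$\xi_t-\xi_{-t}=q\delta_k\bigl(2\{tb_n\}-1\bigr).$$

Since $|b_n|=[0;a_k,\dots,a_1]$, (4.1) shows that the sum of these differences over $1\le t\le N$ is $O(\log(N+1))$. The factor $\frac\pi q\cot\frac{\pi t}{q}$ is $O(1/t)$ and has increments $O(t^{-2})$. Summation by parts now bounds the contribution of $|t|>K$ by $O(K^{-1}\log K)$.

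For $0<|t|\le K$ we have $\|tb\|\gg1/K$, which is much larger than $|t(b_n-b)|$. Hence $\xi_t=\xi_t^\infty+O(Kq^{-2})$, where $\xi_t^\infty$ does not depend on $n$. The term in (6.1) is therefore $\log|1+\xi_t^\infty/t|+O(K^2q^{-2})$. As $K^3q^{-2}\ll1/K$, we conclude that

$$\log U_n(y)=\log\tau(y)+\sum_{0<|t|\le K}\log|1+\xi_t^\infty/t|+O(K^{-1}\log K).$$

We use this with the same $K=\lambda^{-n/2}$ at level $n$ and at all later levels. It follows that $\log U_n$ converges with error $O(\lambda^{n/3})$, and this gives the estimate for $M_n$.

Next, $\sum_t\cot(\pi t/q)=0$, and so

$$(\log U_n)'(y)=\pi\lambda^n\sum_{t\neq0}\Bigl(\cot\frac{\pi(t+\xi_t)}q-\cot\frac{\pi t}q\Bigr)\ll\lambda^n\sum_{t\ne0}\frac q{t^2}\ll1.$$

Finally, the level $n$ blocks partition $\mathbb T$. Hence $\lambda^n\int_I\log M_n=\int_{\mathbb T}\log g=0$, and $\int_I\log M=0$ follows on taking the limit. ∎

We shall follow orbits backwards through many blocks, and so we put

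$$M^{(i)}(y)=\prod_{l=1}^iM(R^{-l}y),\qquad\tau^{(i)}(y)=\sum_{l=1}^i\tau(R^{-l}y).$$

We define $M_n^{(i)}$ and $\tau_n^{(i)}$ in the same way. For $D\ge2$ let

$$E_D=\{y\in I:|R^{-i}y|\ge D^{-1}(i+1)^{-2}\text{ for all }i\ge0\}.$$

The set $I\setminus E_D$ has measure $O(1/D)$, so $E=\bigcup_DE_D$ has full measure in $I$.

**Lemma 6.2.** *For each $c>0$ there is $C$ such that, for all $D\ge2$ and $y\in E_D$,*

$$\sum_{i\ge1}e^{-ci}M^{(i)}(y)^{-s}\le e^{C\log^2D}.$$

*Proof.* Fix $i$, and replace $|Ry|$ in the definition of $M$ by $\max(|Ry|,D^{-1}(i+1)^{-2})$. This leaves $M^{(i)}$ unchanged on $E_D$. The new function $\log M$ has mean $O((i+1)^{-2})$ and variation $O(\log(D(i+1)))$. By (4.1),

$$|\log M^{(i)}(y)|\ll\log(i+1)\log(D(i+1))\ll\log^2(i+1)+\log^2D.$$

Summing over $i$ gives the lemma. ∎

## 7. The convergence of $\rho^{-n}H_n$

In this step we treat the sum over one block:

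$$H_n(y)=\sum_{m<\tau_n(y)}\Pi_m(\lambda^ny)^s\,\kappa\bigl(\lambda^ny+(m+1)\alpha\bigr).$$

We also need to know how this sum is spread out in time. Put $\rho=\lambda^{-s\Lambda(s)}$. Let $\mu_n^y$ be the measure on $\mathbb R$ which places $\rho^{-n}$ times the $m$th term at the point $\lambda^nm$.

**Theorem 7.1.** *There are constants $C_\kappa>0$ and $\zeta<1$ such that the following hold.*

1. *$\Pi_m(\lambda^ny)\asymp\Pi_m$ for $y\in I$ and $m<\tau_n(y)$.*
2. *$\rho^{-n}H_n\to C_\kappa H$ uniformly, where $H\in C(X)$ is positive and independent of $\kappa$.*
3. *Every atom of $\mu_n^y$ has mass $O(\zeta^n)$.*
4. *For each $y\in I$ we have $\mu_n^y\to C_\kappa\mu^y$ weakly, where $\mu^y$ is non-atomic and independent of $\kappa$.*

### 7.1. The recursion

For $0\le j<\nu(y)$ put

$$W_{n,j}(y)=\prod_{i<j}M_n(y_i),\qquad W_j(y)=\prod_{i<j}M(y_i).$$

In these products $Ry_i\notin\lambda I$, so the zero of $M$ is avoided. By Theorem 6.1, the functions $\log W_{n,j}$ are uniformly bounded and uniformly Lipschitz on $I_\pm$, and

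$$W_{n,j}=W_j\,e^{O(\lambda^{n/3})}.\tag{7.1}$$

If $m=\sum_{i<j}\tau_n(y_i)+\bar m$ with $0\le \bar m<\tau_n(y_j)$, then concatenation of blocks gives

$$\Pi_m(\lambda^{n+1}y)=W_{n,j}(y)\,\Pi_{\bar m}(\lambda^ny_j).\tag{7.2}$$

On each of $I_\pm$ the indices $j,\bar m$ do not depend on $y$, and the branch contracts by $\lambda$. Iterating (7.2), we find that $\log\Pi_m(\lambda^ny)$ has Lipschitz constant $O(1+\lambda+\lambda^2+\cdots)$ there. Since $0$ is an endpoint of both intervals, this proves (1).

Summing (7.2) gives $H_{n+1}=\mathcal L_nH_n$, where

$$(\mathcal L_nF)(y)=\sum_{j<\nu(y)}W_{n,j}(y)^sF(y_j).$$

Let $\mathcal L$ be the corresponding operator on $C(X)$ with weights $W_j^s$.

### 7.2. Convergence of the total mass

We code the points of $X$ by infinite compositions of branches. By section 4.3 this gives a Hölder map from a mixing subshift of finite type onto $X$, and $\mathcal L$ lifts to a Ruelle operator with Hölder potential. The Ruelle–Perron–Frobenius theorem [7, Theorem 1.7] then provides $\rho_*>0$ and a positive $H\in C(X)$ with the following property. For every positive $F\in C(X)$, the functions $\rho_*^{-n}\mathcal L^nF$ converge uniformly to a positive multiple of $H$.

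By (7.1) and positivity, for $n\ge N$ we have

$$H_n=e^{O(\lambda^{N/3})}\,\mathcal L^{n-N}H_N.$$

So for each $N$ and all large $n$, the function $\log(\rho_*^{-n}H_n/H)$ is within $O(\lambda^{N/3})$ of a constant depending only on $N$. It therefore converges uniformly to a constant $\log C_\kappa$. On the other hand, (1) and (2.2) give $H_n\asymp\rho^n$. Hence $\rho_*=\rho$, which proves (2).

### 7.3. Convergence of the measures

A level $n+1$ block contains at least two level $n$ blocks. By (2), their contributions $W_{n,j}(y)^sH_n(y_j)$ are comparable, uniformly in $n$ and $y$. So each carries at most a fixed fraction $\zeta<1$ of the total. By induction, a level $n-d$ block inside the level $n$ block of $y$ has $\mu_n^y$-mass $O(\zeta^d)$. Taking $d=n$ proves (3).

Now fix $y$ and $d$, and let $n\to\infty$. The level $n-d$ sub-blocks are indexed by compositions of $d$ branches, independently of $n$. Their starting times, multiplied by $\lambda^n$, converge, and their rescaled durations are comparable to $\lambda^d$. By (7.1), (7.2) and (2), the mass of each converges to $C_\kappa$ times a number independent of $\kappa$.

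It follows that for each $t$, all limit points of $C_\kappa^{-1}\mu_n^y((-\infty,t])$ lie within $O(\zeta^d)$ of a number independent of $\kappa$. As $d$ is arbitrary, the limit exists and is independent of $\kappa$. It is continuous in $t$, because an interval of length $\lambda^d$ meets only boundedly many sub-blocks. This proves (4) and completes the proof of Theorem 7.1. ∎

## 8. The convergence of $a^n\varphi_{\lambda^nu}(\theta_0+\lambda^nv)$

Let $\theta$ have level $n$ address $(y,m)$, and let $\varepsilon=\lambda^nu$. The backward orbit of $\theta$ passes through the earlier points of its own block, and then through the blocks of $R^{-1}y,R^{-2}y,\dots$. The point with address $(R^{-i}y,\bar m)$ is reached after $j=m+\tau_n^{(i)}(y)-\bar m$ steps, and

$$P_j(\theta)=\Pi_m(\lambda^ny)\,M_n^{(i)}(y)\big/\Pi_{\bar m}(\lambda^nR^{-i}y).$$

This gives the exact formula

$$Z_{\lambda^nu}(\theta)=\frac{\rho^ne^{-su\lambda^nm}}{\Pi_m(\lambda^ny)^s}\left[\int_{[0,\lambda^nm)}e^{sut}\,d\mu_n^y(t)+\sum_{i\ge1}\frac{e^{-su\lambda^n\tau_n^{(i)}(y)}}{M_n^{(i)}(y)^s}\int e^{sut}\,d\mu_n^{R^{-i}y}(t)\right].\tag{8.1}$$

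Let $u$ lie in a compact subset of $(0,\infty)$. By Theorems 6.1 and 7.1 there is $c>0$ such that, for all large $n$,

$$\text{the $i$th term of the series in (8.1) is }O\bigl(e^{-ci}M^{(i)}(y)^{-s}\bigr).\tag{8.2}$$

We first use (8.1) to find the order of $\varphi_\varepsilon$, and then pass to the limit.

### 8.1. The order of $\varphi_\varepsilon$

Given a small $\varepsilon$, choose $n$ so that $u\in(\lambda,1]$. Since $M_n$ is bounded above, the term $i=1$ in (8.1) is $\gg1$. Using also (8.2), Lemma 6.2 and Theorem 7.1(1), we obtain

$$\begin{aligned}Z_\varepsilon(\theta)&\gg\rho^n\Pi_m^{-s}&&\text{for all }\theta,\\ Z_\varepsilon(\theta)&\ll e^{C\log^2D}\rho^n\Pi_m^{-s}&&\text{if }y\in E_D.\end{aligned}\tag{8.3}$$

Put $q=q_{k_0+n\ell}\asymp1/\varepsilon$, the larger of the two block lengths. Lebesgue measure on $\mathbb T$ corresponds to $\lambda^n\,dy$ times counting measure in $m$.

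*Proof of Theorem 3.2(1).* Fix $D$ so large that $E_D\cap I_-$ has positive measure. By (8.3) and Lemma 5.1 we have $\varphi_\varepsilon(\theta)\ll\rho^{-n/s}\Pi_m$ everywhere, and the reverse inequality holds when $y\in E_D$. Hence

$$\int\varphi_\varepsilon^\beta\asymp\rho^{-n\beta/s}\lambda^n\sum_{m<q}\Pi_m^\beta,\qquad\|\varphi_\varepsilon\|_{L^\infty}\asymp\max\varphi_\varepsilon\asymp\rho^{-n/s}\max_{m<q}\Pi_m.$$

The exponents now follow from (2.2). By Theorem 7.1(3) the last expression is $O(\zeta^{n/s})$, so $\Lambda(s)>\Lambda(\infty)$. ∎

In particular $\max\varphi_\varepsilon\to0$, and the second part of Lemma 5.1 applies from now on.

*Proof of Theorem 3.2(2).* The set of $\theta$ whose level $n$ address has $y\notin E_n$ has measure $O(1/n)$. By Lemma 4.1, (4.3) and Chebyshev's inequality, the set on which $|\log\Pi_m-\frac12\log q|>n^{7/8}$ has measure $O(n^{-3/4})$. Both bounds are summable as $n$ runs through the squares. So for almost every $\theta$, (8.3) gives along the squares

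$$\log Z_{\lambda^n}(\theta)=n\log\rho-\tfrac s2\log q+o(n)=(s\gamma+o(1))\log\lambda^{-n}.$$

Since $Z_\varepsilon$ is monotone in $\varepsilon$, this extends to all $\varepsilon\to0$. Now apply Lemma 5.1. ∎

*Proof of Theorem 3.2(3).* Let $\rho(\beta)$ be the leading eigenvalue of $\mathcal L$ with $s$ replaced by a real number $\beta$. Its logarithm is a pressure function, and so is convex and real analytic [20, Chapters 3–4]. By section 7.2 we have $\rho(\beta)=\lambda^{-\beta\Lambda(\beta)}$ for $\beta>0$. For $\beta=0$ the operator takes $\tau_n$ to $\tau_{n+1}$, so $\rho(0)=1/\lambda$. Thus $\beta\Lambda(\beta)$ extends to a convex analytic function with value $1$ at $0$.

By (4.2), (4.3) and Jensen's inequality, $\beta\Lambda(\beta)\ge1+\beta/2$ for $\beta>0$, as noted in [1]. If equality held at $\beta=s$, it would hold on $[0,s]$ by convexity, and hence everywhere. But $\widetilde\Pi_{q-1}=q$ gives $\Lambda(\beta)\ge1$, which rules out equality for $\beta>2$. So $\Lambda(s)>\frac1s+\frac12$. ∎

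### 8.2. Proof of Theorem 3.1

Suppose first that $\theta_0\notin\Gamma$, and let $(z_n,m_n)$ be its level $n$ address. Then $z_n=\lambda z_{n+1}+c_n$, where $c_n$ belongs to a finite subset of $\Gamma$. Moreover $z_n$ determines $z_{n+1}$, because the images of the branches partition $I$.

Choose an integer $d\ge1$ with $d\theta_0\in\Gamma$. Then $dz_n\in\Gamma$ for all $n$. The conjugates satisfy $z_{n+1}'=\lambda(z_n'-c_n')$, and so are bounded. The pairs $(z_n,z_n')$ thus lie in a bounded part of a lattice, and $(z_n)$ is eventually periodic.

After increasing $k_0$ and replacing $\ell$ by a multiple, we may assume that $z_n=y_*$ for all $n$. This point is fixed by one branch, of index $j$ say. It is interior to $I_-$ or $I_+$, since $y_*\notin\Gamma$. From

$$m_{n+1}=m_n+\sum_{i<j}\tau_n(R^i(\lambda y_*))$$

we see that $\lambda^nm_n$ tends to a limit $t_*$.

For small $|v|$ the point $\theta_0+\lambda^nv$ has level $n$ address $(y_*+v,m_n)$. Put $\Delta_n(v)=\Pi_{m_n}(\lambda^n(y_*+v))$ and $w=W_j(y_*)$. By (7.2),

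$$w^{-n}\Delta_n(v)=\Delta_0(\lambda^nv)\;\prod_{i<n}\frac{W_{i,j}}{W_j}\bigl(y_*+\lambda^{n-1-i}v\bigr)\;\prod_{l<n}\frac{W_j(y_*+\lambda^lv)}{w}.$$

The logarithm of the first product converges by (7.1) and dominated convergence. The logarithm of the second converges because $\log W_j$ is Lipschitz. So $w^{-n}\Delta_n(v)$ has a limit $\Delta(v)\asymp1$. We define

$$a=\rho^{1/s}/w.\tag{8.4}$$

Let $y=y_*+v\in E$ and $u>0$. By (8.2) and Lemma 6.2 we may take the limit in (8.1) term by term. The first integral converges because $\mu^y$ has no atoms. We obtain $a^{-sn}Z_{\lambda^nu}(\theta_0+\lambda^nv)\to C_\kappa\Phi(u,v)^{-s}$, where

$$\Phi(u,v)^{-s}=\frac{e^{-sut_*}}{\Delta(v)^s}\left[\int_0^{t_*}e^{sut}\,d\mu^y(t)+\sum_{i\ge1}\frac{e^{-su\tau^{(i)}(y)}}{M^{(i)}(y)^s}\int e^{sut}\,d\mu^{R^{-i}y}(t)\right].\tag{8.5}$$

This is finite and positive, and depends on $f$ only through $s$. By Lemma 5.1 the required limit holds, with $c=C_\kappa^{-1/s}$.

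Replacing $(u,v)$ by $(\lambda u,\lambda v)$ merely shifts $n$ by one. The limit therefore exists on the set

$$\Omega=\{v:y_*+\lambda^Nv\in E\text{ for all large }N\},$$

which has full measure, and it satisfies $\Phi(\lambda u,\lambda v)=\Phi(u,v)/a$. We have $a>1$ because $\max\varphi_\varepsilon\to0$.

The $i$th term of (8.5) tends to infinity as $y$ decreases to $R^{i-1}0$. These points are dense in $I$. Together with the scaling relation, this shows that $\Phi(u,\cdot)$ has essential infimum $0$ on every interval.

It remains to treat $\theta_0\in\Gamma$. If $\theta_0=\alpha$, then for small $v$ of either sign the point $\theta_0+\lambda^nv$ has address $(v,0)$. The argument above applies with $y_*=t_*=0$ and $\Delta_n=w=1$. For the other points we use the identity

$$Z_\varepsilon(\theta+\alpha)=e^{-s\varepsilon}g(\theta)^{-s}\bigl(Z_\varepsilon(\theta)+\kappa(\theta)\bigr).$$

Here $Z_\varepsilon\to\infty$ uniformly. Also $g(\theta_0+\lambda^nv)$ either has a positive limit or is asymptotic to $2\pi\lambda^n|v|$. So the theorem holds at $\theta_0$ if and only if it holds at $\theta_0+\alpha$, possibly with a different $a$. This covers all of $\Gamma$. ∎

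### 8.3. The phase $\theta_0=\frac12$

*Proof of Theorem 3.2(4).* Write $x=\lambda^ny_*$ and $m=m_n$, so that $x+(m+1)\alpha\equiv\frac12$. The orbit is symmetric about $\frac12$, and in particular $x+(2m+2)\alpha\equiv-x$. Since $g(\frac12)=2$, we have

$$\Pi_{2m+2}(x)=2\,\Pi_m(x)^2\,g(x).$$

Fix $N$ with $\pm\lambda^Ny_*\in I$. Then $x$ and $-x$ both lie in $\lambda^{n-N}I$, and $m\ll\lambda^{-n}$. So the left side is a product of boundedly many factors $M_{n-N}(R^i(\lambda^Ny_*))$. Each of these has a positive limit, because $y_*\notin\Gamma$.

As $g(x)\asymp\lambda^n$, it follows that $\Delta_n(0)=\Pi_m(x)\asymp\lambda^{-n/2}$. Thus $w=\lambda^{-1/2}$, and (8.4) gives $a=\lambda^{-\gamma}$. ∎

*Proof of Corollary 3.3.* For $\alpha=\sqrt5-2$ take $k_0=\ell=2$. Then $I=[-\alpha^2,\alpha^3)$ and $\lambda=\alpha^2=\omega^6$. The level $0$ address of $\frac12$ is $(y_*,14)$ with $y_*=\frac72-15\alpha$. On $I_-$ we have $\nu=21$, and direct calculation gives

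$$R^{18}(\lambda y_*)=\lambda y_*+14\alpha^3-4\alpha^2=y_*.$$

So $z_n=y_*$ for all $n$, and $\ell$ need not be increased.

Since $J(p_k/q_k)\asymp\alpha^{-2\Lambda(2)k}$, we have $a=\alpha^{1-2\Lambda(2)}=\alpha\lim J(p_k/q_k)^{1/k}$. Finally, Aistleitner, Technau and Zafeiropoulos [3] proved that $\Pi_m\ll m$ when all the partial quotients equal some $b\le5$. Hence $\Lambda(\infty)=1$ here, and the remaining claims follow from Theorem 3.2. ∎

## 9. The order of $\varphi_\varepsilon$ at a typical rotation number

We now prove Theorem 3.4. Fix $0<\eta<\frac13$ and put

$$N=\lceil1/\varepsilon\rceil,\quad N_1=\lfloor N^{1+\eta/2}\rfloor,\quad L=\log N,\quad\Theta=\frac{3\,\mathrm{Vol}(4_1)}{\pi^3}L\log L.$$

Write $S_n=-\log P_n(\theta)$. We call an event *likely* if its probability tends to $1$ as $\varepsilon\to0$. In this section $o(\cdot)$ is meant in probability. By Lemma 5.1 we must show that $s^{-1}\log Z_\varepsilon=(1+o(1))\Theta$.

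### 9.1. The extreme values of the rational product

Aistleitner and Borda [2, Theorem 3] proved that, uniformly for rational $x\in(0,1)$,

$$\log\frac{J(x)}{J(1/x)}=\frac{\mathrm{Vol}(4_1)}{2\pi x}+O(1+|\log x|).$$

We sum this along the Euclidean algorithm for $p_k/q_k$, and compare $J$ with its largest term. This gives

$$B_k:=\max_{m<q_k}\log\widetilde\Pi_m=\frac{\mathrm{Vol}(4_1)}{4\pi}(a_1+\dots+a_k)+O(1+\log q_k).$$

By (4.2) the minimum of $\log\widetilde\Pi_m$ is $\log q_k-B_k$.

By the theorems of Lévy and Khinchin (see [13]), $k^{-1}\log q_k\to\pi^2/(12\log2)$ almost everywhere, and $(a_1+\dots+a_k)/(k\log k)\to1/\log2$ in probability. So for fixed $t>0$ and $k(t)=\lfloor12\pi^{-2}tL\log2\rfloor$ we have

$$q_{k(t)}=N^{t+o(1)},\qquad B_{k(t)}=(t+o(1))\Theta.\tag{9.1}$$

### 9.2. Truncation of the series

Let $\delta>0$. For almost every $\alpha$ the discrepancy of $n$ consecutive orbit points is $O(n^{-1+\delta})$ [17, Chapter 2]. By the Borel–Cantelli lemma, $\|\theta-n\alpha\|\gg n^{-2}$ almost surely. Koksma's inequality, applied to a truncation of $\log g$, now gives $S_n=O(n^{\eta/4})$ almost surely.

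For $n>N_1$ we have $\varepsilon n\ge n^{\eta/3}$. So it is likely that $S_n\le\varepsilon n/2$ for all such $n$, and then these terms contribute $O(N)$ to $Z_\varepsilon$. It is therefore likely that

$$\max_{1\le n\le N}S_n-O(1)\le s^{-1}\log Z_\varepsilon\le\max_{n\le N_1}|S_n|+O(L).\tag{9.2}$$

### 9.3. The upper bound

Let $p/q$ be the convergent of index $k(1+\eta)$. Choose $0\le m<q$ so that $(m+1)p/q$ is, modulo $1$, the multiple of $1/q$ nearest to $\theta$. Given $\alpha$, the integer $m$ is uniformly distributed. By (9.1), a union bound and Markov's inequality, it is likely that

$$N_1L^3\le q\le N^2,\qquad\min_{1\le r\le N_1}\|\theta-r\alpha\|\ge\frac1{N_1L},\qquad\sum_{r=1}^{N_1}\frac1{\|\theta-r\alpha\|}\le N_1L^2.$$

For $r\le N_1$ the point $\theta-r\alpha$ is then within $2/q$ of $(m+1-r)p/q$. None of these fractions is an integer, so $m\ge N_1$. Comparing the two products factor by factor, we obtain

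$$S_n=\log\widetilde\Pi_{m-n}-\log\widetilde\Pi_m+O(1/L)\qquad(n\le N_1).$$

We claim that $\log\widetilde\Pi_m=o(\Theta)$. With probability $1-O(1/\log L)$ we have $h\|h\alpha\|\ge1/(L\log L)$ for all $1\le h\le N^2$. The integral of $\sum_{h\le N^2}(h\|h\alpha\|)^{-2}$ over this event is $O(L^2\log L)$, which is $o(\Theta^2)$. The claim now follows from Lemma 4.1 and Chebyshev's inequality.

Since $|\log\widetilde\Pi_{m-n}|\le B_{k(1+\eta)}$, we conclude that

$$\max_{n\le N_1}|S_n|\le(1+\eta+o(1))\Theta.\tag{9.3}$$

### 9.4. The lower bound

Now let $p/q$ be the convergent of index $k(1-\eta)$, and let $Q=q_{k(1-\eta/2)}$. It is likely that $8q\le Q\le N/4$. Among any $Q$ consecutive orbit points, one is within $2/Q$ of $0$. So there is $n_0\in(N/2,N]$ such that $x=\theta-n_0\alpha$ satisfies $\|x\|\le1/(4q)$.

For $0<r<q$ we have $\|r\alpha\|\ge1/(2q)$. Hence $\|x+r\alpha\|\ge1/(4q)$, while $x+r\alpha$ is within $2/q$ of $rp/q$. It follows that

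$$\log g(x+r\alpha)=\log g(rp/q)+O\Bigl(\frac1{q\|rp/q\|}\Bigr).$$

Summing over $r\le m$ gives

$$S_{n_0-1-m}-S_{n_0-1}=\log\Pi_m(x)=\log\widetilde\Pi_m+O(L)\qquad(0\le m<q).$$

So the largest and smallest values of $S_n$ on $1\le n\le N$ differ by at least $2B_{k(1-\eta)}-O(L)$. The smallest value is bounded below by (9.3). Therefore

$$\max_{1\le n\le N}S_n\ge(1-3\eta-o(1))\Theta.\tag{9.4}$$

Since $\eta$ is arbitrary, (9.2)–(9.4) prove the convergence in Theorem 3.4. The convergence holds almost everywhere along some sequence $\varepsilon_j\to0$, which gives the final assertion. ∎

## 10. Two further results

We return to quadratic $\alpha$ and record two more senses in which the scaling is universal.

### 10.1. The convergence of the renormalised maps

**Corollary 10.1.** *Let $y\in I$ and $u\ge0$. In the coordinate $z=(C_\kappa\rho^n)^{1/s}x$, the fibre map of $T_{\lambda^nu}^{\,\tau_n(y)}$ over $\lambda^ny+\alpha$ converges pointwise to*

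$$z\longmapsto e^{u\tau(y)}M(y)\,z\,\Bigl(1+z^s\int e^{sut}\,d\mu^y(t)\Bigr)^{-1/s}.$$

*Proof.* We may assume $z>0$ and $M(y)>0$, since otherwise both maps give $0$. Let $\varepsilon=\lambda^nu$, and let $x_0,x_1,\dots$ be the successive fibre coordinates. For $m<\tau_n(y)$, Theorem 7.1(3) gives

$$x_m\le e^{\varepsilon m}\Pi_m(\lambda^ny)x_0=O(\zeta^{n/s}).$$

So $\hat\kappa=(1+o(1))\kappa$ along the block, and the calculation leading to (5.1) gives

$$\bigl(e^{\varepsilon\tau_n(y)}M_n(y)\bigr)^sx_{\tau_n(y)}^{-s}=x_0^{-s}+(1+o(1))\rho^n\int e^{sut}\,d\mu_n^y(t).$$

Divide by $C_\kappa\rho^n$ and apply Theorems 6.1 and 7.1. ∎

For $s=2$ the limit has the solvable form used in [18], whichever admissible $f$ we start from.

### 10.2. Other forcing functions

Suppose that $g$ in (1.1) is replaced by $g^be^{\psi}$, where $b>0$ and $\psi\in C^2(\mathbb T)$ has mean zero. Since $\|h\alpha\|\gg1/|h|$, Fourier series give a continuous $\chi$ with $\psi(\theta)=\chi(\theta+\alpha)-\chi(\theta)$.

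The substitution $x=e^{\chi(\theta)}\tilde x^{\,b}$ restores the form (1.1), with parameter $\varepsilon/b$ and nonlinearity

$$\bigl(e^{-\chi(\theta)}f(\theta,e^{\chi(\theta)}\tilde x^{\,b})\bigr)^{1/b}.$$

This is admissible of order $bs$. So Theorems 3.1 and 3.2 apply in the variable $\tilde x$, and the profile $\psi$ affects only the amplitude $c$.

## 11. Conclusion

We have proved the scaling law predicted by Kuznetsov, Pikovsky and Feudel, for every quadratic irrational and every admissible nonlinearity. We have expressed the exponents through the growth rates $\Lambda(\beta)$, and shown that at a typical rotation number and phase the power law fails.

Several questions remain. No closed form for $\Lambda(2)$ is known to us, so the constant $a$ of Corollary 3.3 is identified but not evaluated. The convergence in Theorem 3.4 is in probability, and we have not determined the fluctuations about the limit. Forcing with several unrelated zeros, or with several frequencies, would require a replacement for the block structure of section 4.3.

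## Appendix. Proof of Lemma 4.1

We may assume $q\ge2$. On $\mathbb Z/q\mathbb Z$ put $l(t)=\log g(t/q)$ for $t\ne0$, and $l(0)=-\log q$. Then $l$ has mean zero, and so $F(m)=\sum_{r=1}^ml(rp)$ has period $q$. For $0\le m<q$ we have $F(m)=\log\widetilde\Pi_m$.

Write $l(t)=\sum_h\hat l(h)e^{2\pi iht/q}$, with $-q/2<h\le q/2$. Since $F(m)-F(m-1)=l(mp)$, Parseval's identity shows that the variance of $F$ is

$$\sum_{h\ne0}\frac{|\hat l(h)|^2}{g(hp/q)^2}.$$

For these $h$ we have $\|h\alpha\|\le\|hp/q\|+\frac1{2q}\le\frac32\|hp/q\|$. It therefore suffices to prove that $\hat l(h)\ll1/h$ for $1\le h\le q/2$.

The differences $d(t)=l(t)-l(t-1)$ satisfy $d(1-t)=-d(t)$. Hence

$$q\,g(h/q)\,|\hat l(h)|=2\Bigl|\sum_{1\le t\le q/2}d(t)\sin\frac{2\pi h(t-\frac12)}q\Bigr|.$$

We have $d(1)=\log(q\,g(1/q))=O(1)$. For $2\le t\le q/2$ the sequence $d(t)$ is positive, decreasing and $O(1/t)$.

Each term with $t\le q/h$ is thus $O(h/q)$, and these terms contribute $O(1)$. The partial sums of the sines are $O(q/h)$, so by summation by parts the remaining terms also contribute $O(1)$. Since $q\,g(h/q)\asymp h$, the lemma follows. ∎
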